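# Beyond the d/3 bound for the critical one-arm probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewan and Muirhead proved that the one-arm exponent of finite-range Gaussian percolation, which includes Bernoulli percolation, is at most $d/3$, and at most $1/3$ in the planar self-dual case. We strengthen both bounds. For Bernoulli percolation in any dimension, the critical one-arm probability exceeds $R^{-d/3}(\log R)^{1/3-o(1)}$ at infinitely many scales and $cR^{-d/3}$ at every scale. In particular, the mean-field estimate $R^{-2}$ fails in dimension six. For a class of planar Gaussian fields containing the Bargmann–Fock field, the one-arm exponent is strictly less than $1/3$.

## 1. Introduction

Let $\Lambda_R=[-R,R]^d$. Let $\theta_R$ be the probability, at criticality, that $\Lambda_1$ is connected to sup-distance $R$ from the origin, and put
$$\eta_1=\liminf_{R\to\infty}\frac{-\log\theta_R}{\log R}.$$

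We consider Bernoulli percolation and the excursion sets $\{f+\ell\ge0\}$ of Gaussian fields $f=q\star W$, where $W$ is white noise on $\mathbb Z^d$ or $\mathbb R^d$. Call $f$ *$\beta$-admissible*, for $\beta>d$, if it satisfies the hypotheses of [DM]:

- $q$ is invariant under coordinate reflections and permutations, $\int q>0$, and $|q(x)|\le C|x|^{-\beta}$;
- in the continuum, also $q\in C^3$, its derivatives up to order three are in $L^2$, and $|\nabla q(x)|\le C|x|^{-\beta}$.

### Previous results

For Bernoulli percolation, $\eta_1\le d/3$ follows from [BCKS] and [AB], and [DM] gives another proof. These arguments do not bound $\theta_R$ at every scale [DM, Remark 1.5]. The general bound at every scale is $\theta_R\ge cR^{-(d-1)/2}$ [Ham, Tas]. More is known for special planar lattices [LSW, DMT]. In high dimensions $\theta_R\asymp R^{-2}$, for instance for nearest-neighbour bond percolation with $d\ge11$ [KN, FH].

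For Gaussian fields, [DM] proves the following.

- If $q$ has bounded support, then $\eta_1\le d/3$.
- If $q$ decays faster than any power and $d\ge3$, then $\eta_1\le d-2$. This improves to $d/3$ when the mean-field bound on the percolation density holds. That bound is now available for several classes of fields; see [Sev] and [Mui, §1.1].
- For continuous, positively correlated planar fields with such decay, $\eta_1\le1/3$.

### New results

We state the Bernoulli results for site percolation on a connected, locally finite, quasi-transitive graph $G$ with $p_c<1$, whose balls satisfy $|B(x,r)|\asymp r^d$. Let $\pi(r)$ be the maximum over $x$ of the probability at $p_c$, given that $x$ is open, that $x$ is connected to graph distance $r$.

This covers nearest-neighbour and spread-out site or bond percolation on $\mathbb Z^d$, $d\ge2$ (for bonds, use the line graph). In these cases $\theta_R\ge c\,\pi(CR)$.

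**Theorem 1.** For all large integers $N$,
$$\max_{N^{1/4}\le r\le N} r^d\,\pi(r)^3\ \ge\ \frac{\log N}{(\log\log N)^{d+5}} .$$
Consequently, for Bernoulli percolation on $\mathbb Z^d$ and every $b<1/3$,
$$\limsup_{R\to\infty}\ \frac{R^{d/3}\,\theta_R}{(\log R)^{b}}=\infty .$$

Thus in $d=6$ the estimate $\theta_R\asymp R^{-2}$ is false for every one of these models. The prediction there is $R^{-2}(\log R)^{11/21}$ (see the introduction of [LS]). A power of $\log R$ should therefore be the most one can gain over $R^{-d/3}$ in all dimensions at once.

**Theorem 2.** There is $c>0$ such that $\pi(R)\ge cR^{-d/3}$ for every $R\ge1$.

**Theorem 3.** There are absolute constants $\kappa>0$ and $\beta_0$ with the following property. If $f$ is a $\beta_0$-admissible field on $\mathbb R^2$ with $q\ge0$, then $\theta_R\ge c_fR^{-1/3+\kappa}$ for all $R\ge1$. In particular, $\eta_1\le1/3-\kappa$ for the Bargmann–Fock field.

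**Theorem 4.** For every $\beta$-admissible field in dimension $d\geq 2$, as $R\to\infty$,
$$\theta_R\ \ge\ R^{-\frac d3-\frac{d(d-1)}{2\beta-d}-o(1)} .$$
If $q$ has bounded support, then $\theta_R\ge cR^{-d/3}(\log R)^{-(d+2)/3}$ for all $R\ge2$.

For rapidly decaying $q$, Theorem 4 gives the exponent $d/3$ at every scale, without assuming positive correlations or the mean-field bound.

We do not lower the power $d/3$ itself when $d\ge3$. Theorems 1 and 2 use the BK inequality and concern Bernoulli percolation only. We do not compute $\kappa$.

## 2. Sprinkling, and the proof of Theorem 2

Give the vertices of $G$ independent uniform labels $\xi_x\in[0,1]$. A vertex is *$s$-open* if $\xi_x\le s$, *open* if it is $p_c$-open, and *closed* if it is not open. It is *$\varepsilon$-weak* if $p_c-\varepsilon<\xi_x\le p_c$. Paths are self-avoiding, and $|x-y|$ denotes graph distance.

An *$s$-arm of length $r$ from $x$* is a path from $x$ to a vertex at distance at least $r$ from $x$, all of whose vertices other than $x$ are $s$-open. The starting vertex does not count as part of the arm. Let $\pi_s(r)$ be the maximum over $x$ of the probability of such an arm. We omit $s$ when $s=p_c$.

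Let $\pi_s(r,L)$ be the maximum over $x$ of the probability that an $s$-open path joins $B(x,r)$ to distance $L$ from $x$. Let $\tau(x,y)$ be the probability of a path from $x$ to $y$ whose interior vertices are open.

"BK" refers to the van den Berg–Kesten–Reimer inequality for finite product spaces [Rei]. Whenever we use it, the events involve only finitely many thresholds for the labels. We also use three standard facts.

- **(S1)** $\sum_y\tau(x,y)=\infty$ [AN, DT].
- **(S2)** $\inf_{r\ge1}\pi(r,8r)>0$. Otherwise a Peierls argument gives exponential decay at $p_c$, contradicting (S1).
- **(S3)** For $1\le w\le\rho$, a ball of radius $\rho$ is covered by $C(\rho/w)^d$ balls of radius $w$.

The next lemma is the argument of Duminil-Copin and Tassion [DT]. See [Van, EGPS] for related uses.

**Lemma 5.** There is $C_0$ such that, for integers $r\ge1$ and $k\ge0$, and $p\le p_c-C_0\pi(r)$,
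$$\pi_p((k+1)r)\le2^{-k}\pi(r).$$

*Proof.* We may assume $p>0$. Fix $x$. For $x\in S\subset B(x,r-1)$, let $\varphi_s(S)$ be the expected number of $z\notin S$ joined to $x$ by a path whose interior vertices are $s$-open and in $S$. Let $E_s$ be the event that $x$ has an $s$-arm of length $r$.

Let $K$ be the set of vertices joined to the sphere of radius $r$ by an $s$-open path in $B(x,r)\setminus\{x\}$. Let $\mathcal S$ consist of the vertices of $B(x,r-1)$ that are neither in $K$ nor adjacent to it. Then $E_s^c=\{x\in\mathcal S\}$. For $S\ni x$, the event $\{\mathcal S=S\}$ depends only on labels outside $S$, and on it every $z$ counted by $\varphi_s(S)$ is pivotal for $E_s$. Russo's formula gives, for $p\le s\le p_c$,
$$\frac d{ds}\mathbb P(E_s)\ge\mathbb P(E_s^c)\min_S\varphi_s(S)\ge c_0\min_S\varphi_p(S),\qquad c_0=(1-p_c)^{\max\deg}.$$

Take $C_0=2/c_0$ and integrate over $[p,p_c]$. This produces $S$ with $\varphi_p(S)\le1/2$. Cut an arm from $x$ at its first vertex outside $S$. BK gives $\pi_p(n+r)\le\frac12\pi_p(n)$ for $n\ge1$, and we iterate. ∎

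**Proof of Theorem 2.** We may take $R$ to be an integer. Put $\varepsilon=C_0\pi(R)$ and $p=p_c-\varepsilon$.

Given an open path from $x_0$ to $y$, define $x_1,x_2,\dots$ along it for as long as possible, as follows. Let $w_i$ be the first vertex after $x_i$ at distance $3R$ from $x_i$. Let $x_{i+1}$ be the first $\varepsilon$-weak vertex at or after $w_i$.

The piece from $x_i$ to $x_{i+1}$ begins with an arm of length $R$ from $x_i$, stopped on first reaching distance $R$. The rest of the piece has diameter at least $2R-1$, so it contains an arm of length $R$ from $x_{i+1}$. If $|x_i-x_{i+1}|\ge(k+4)R$, the portion from $x_{i+1}$ back to $w_i$ is a $p$-arm of length $(k+1)R$.

By BK and Lemma 5, each step, summed over $x_{i+1}$, contributes a factor of at most
$$\pi(R)\cdot\varepsilon\cdot CR^d\sum_{k\ge0}(k+5)^d2^{-k}\pi(R)\ \le\ C_1R^d\pi(R)^3 .$$

After the last vertex $x_n$, either $y\in B(x_n,3R)$ or the path ends with a $p$-open path starting in that ball. Since $\pi_p$ decays exponentially, this last piece contributes a finite factor $C_R$ when summed over $y$. Hence
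$$\sum_y\mathbb P(x_0\leftrightarrow y)\le C_R\sum_{n\ge0}\big(C_1R^d\pi(R)^3\big)^n .$$
By (S1), $C_1R^d\pi(R)^3\ge1$. ∎

## 3. Proof of Theorem 1

Here is the idea. By BK, two disjoint long arms from a vertex have probability at most $\pi^2$. We sort this event by the level $s$ at which the two arms become connected to each other.

If $\pi(r)$ is close to $r^{-d/3}$, a ball contains few long clusters but many vertices where two of them touch. So many of these contacts join the same pair of clusters, and opening one of them connects the two arms of another. Each scale therefore uses up a definite share of the BK bound, which limits the number of scales.

### 3.1 Notation and a priori bounds

Put
$$a=d/3,\qquad\lambda=\log N,\qquad\mu=\log\lambda,\qquad U=\max_{N^{1/4}\le r\le N}r^a\pi(r).$$
We may assume $U\le\lambda$. Throughout, $N$ is large. We write $X\preceq Y$ if $X\le\lambda^CY$ with $C$ depending only on $G$. A quantity is *negligible* if it is $O(N^{-K})$ for every $K$.

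For $N^{1/2}\le r\le N$ and $1\le k\le\lceil\lambda^2\rceil$, let $\varepsilon_k(r)=C_0U(128k/r)^a$. Lemma 5 at scale $\lceil r/(128k)\rceil$ gives
$$\pi_{p_c-\varepsilon_k(r)}(r/32)\preceq2^{-k}r^{-a}.\tag{1}$$
Write $\varepsilon(r)$ for the choice $k=\lceil\mu^2\rceil$ and $\bar\varepsilon(r)$ for $k=\lceil\lambda^2\rceil$. For the latter, (1) is negligible. Note that
$$\varepsilon(r)\le CU\mu^{2a}r^{-a},\qquad\varepsilon(r)\le\bar\varepsilon(r)\preceq r^{-a}.\tag{2}$$

If $|x-z|\ge3N^{1/4}$, then $\tau(x,z)\le\pi(|x-z|/3)^2$. There are $O(N^{3a/4})$ closer vertices. Since $d-2a=a$,
$$\sum_{z\in B(x,r)}\tau(x,z)\preceq r^a\qquad(N^{3/4}\le r\le N).\tag{3}$$

A *hinge* is a triple $h=(y_1,x,y_2)$ in which $y_1,y_2$ are distinct neighbours of the *centre* $x$. Define two events, both independent of $\xi_x$:

- $\mathcal B_h(L_1,L_2)$: there are two disjoint arms from $x$, the $k$-th having first step $y_k$ and length $L_k$;
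- $\mathcal D_h(s)$: no $s$-open path avoiding $x$ joins $y_1$ to $y_2$.

An interior vertex of a path $\gamma$ is a *$p$-joint* of $\gamma$ if $\mathcal D(p)$ holds for the hinge it forms with its two neighbours on $\gamma$. We use the following observation repeatedly.

**(J)** Let $p\le s$. Let $\gamma'$ be a subpath consisting of interior vertices of $\gamma$, on which every $p$-joint is $s$-open. Then the $s$-open vertices of $\gamma'$ lie in one $s$-open cluster, and they include at least one of any two consecutive vertices.

Indeed, a vertex of $\gamma'$ that is not $s$-open is not a joint, so its two neighbours on $\gamma$ are joined by a $p$-open path.

**Lemma 6.** Let $r$ be an integer with $N^{1/2}\le r\le L/8$, where $L\le N$. Put $\bar p=p_c-\bar\varepsilon(r)$ and fix $x$. Outside an event of negligible probability, every open path from $B(x,r)$ to distance $L$ from $x$ has an $\bar\varepsilon(r)$-weak $\bar p$-joint $z\in B(x,4r)$, from which it provides disjoint arms of lengths $r$ and $L/2$. Consequently, for $s\le p_c$,
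$$\pi_s(r,L)\preceq r^a\pi_s(L/2)+\text{negligible},\qquad\text{and}\qquad\pi(r,L)\preceq(r/L)^a.\tag{4}$$

*Proof.* By (1), we may assume that no vertex of $B(x,4r)$ has a $\bar p$-arm of length $r/32$. Apply (J) with $p=s=\bar p$ to the piece between the path's first visits to distances $3r$ and $4r$. This piece must contain an $\bar\varepsilon(r)$-weak $\bar p$-joint $z$.

The path up to $z$ has diameter at least $2r$, and the path ends at distance at least $L-4r\ge L/2$ from $z$. This gives the two arms. BK now bounds $\pi_s(r,L)$ by $Cr^d\bar\varepsilon(r)\pi(r)\pi_s(L/2)$ plus a negligible term. ∎

### 3.2 A decreasing sequence

Let $A$ be a large constant, to be chosen depending only on $G$. The exponents hidden in $\preceq$ will not depend on $A$; the constants $c,C$ may.

Take powers of two $M\in[\lambda^A,2\lambda^A)$ and $R_0\in[N^{3/4},2N^{3/4})$. By (2), for $A$ large,
$$\bar\varepsilon(r)\le\big(M/(16r)\big)^a\qquad(N^{1/2}\le r\le N).\tag{5}$$

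Put $R_j=M^{4j}R_0$ and $p_j=p_c-R_j^{-a}$. Let $J$ be the largest index with $R_J\le N/M$, so that $J\ge c\lambda/\mu$. Define
$$t_j=\max\Big\{(L_1L_2)^a\,\mathbb P\big(\mathcal B_h(L_1,L_2)\cap\mathcal D_h(p_j)\big):\ h\text{ a hinge},\ R_j\le L_1,L_2\le N\Big\}.$$
Then
$$U^2\ge t_0\ge t_1\ge\dots\ge t_J\succeq1.\tag{6}$$
The first inequality is BK, and the monotonicity is immediate. For the last, apply (S2) and Lemma 6 with $r=\lfloor N/8\rfloor$ and $L=8r$. By (5), $\bar p\ge p_J$, so
$$c\le Cr^d\,\bar\varepsilon(r)\,t_J\,r^{-2a}+\text{negligible}.$$

**Proposition 7.** If $A$ is large enough, then for $0\le j<J$,
$$t_j-t_{j+1}\ \ge\ \frac{c}{U\mu^{4+2a}}\Big(\frac{t_{j+1}}{t_j}\Big)^2-U^2R_0^{-a}.$$

**Theorem 1 follows.** By (6), at most $C\mu$ indices have $t_{j+1}<t_j/2$. Sum the proposition over the other indices and use $JR_0^{-a}\to0$. This gives $U^3\ge c\lambda/\mu^{5+2a}$, which suffices because $2a<d$. ∎

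### 3.3 Proof of Proposition 7

Fix $h=(y_1,x,y_2)$ and $L_1,L_2$ attaining $t_{j+1}$. Write
$$\mathcal B=\mathcal B_h(L_1,L_2),\qquad\Theta=(L_1L_2)^{-a},\qquad w=MR_j,\qquad r=M^3R_j .$$
Thus $L_k\ge R_{j+1}=Mr$. The letter $\rho$ ranges over the powers of two in $[Mw,r]$, and $\mathrm{An}(\rho)=B(x,\rho)\setminus B(x,\rho/2)$.

**Step 1: exceptional events.** Consider the following events.

- **(a)** For some $\rho$, a vertex of $\mathrm{An}(\rho)$ has a $(p_c-\varepsilon(\rho))$-arm of length $\rho/8$.
- **(b)** For some $\rho$ and $z\in\mathrm{An}(\rho)$, four disjoint open paths join $B(z,3w)$ to distance $\rho/8$ from $z$.
- **(c)** A vertex of $B(x,r)$ has a $p_j$-arm of length $w$.
- **(d)** Some pair of arms realising $\mathcal B$ contains an $\varepsilon(r)$-weak vertex in $B(x,Mw)$, or a $4R_{j+1}^{-a}$-weak vertex in $B(x,r)$.

Fix $\rho$. By (S3), (4) and (1), the event in (a) has probability at most
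$$C\pi_{p_c-\varepsilon(\rho)}(\rho/128,\rho/16)\preceq2^{-\mu^2}.$$
By (S3), BK and (4), the event in (b) has probability at most
$$C(\rho/w)^d\,\pi(4w,\rho/16)^4\preceq(w/\rho)^{4a-d}\le M^{-a}.$$

Both events depend only on labels at distance between $3\rho/8$ and $9\rho/8$ from $x$. On $\mathcal B$ there are two disjoint arms of length $\rho/4$ inside $B(x,\rho/4)$. There are also disjoint open paths from distance $2\rho$ to distances $L_1$ and $L_2$, outside $B(x,2\rho-1)$. By independence and BK, intersecting with $\mathcal B$ multiplies the two bounds by at most
$$\pi(\rho/4)^2\,\pi(2\rho,L_1)\,\pi(2\rho,L_2)\preceq\Theta .$$

Event (c) has negligible probability by (1) and (5).

For (d), cut the arm at the weak vertex. BK and (3) bound its probability by a quantity
$$\preceq\big(\varepsilon(r)(Mw)^a+R_{j+1}^{-a}r^a\big)\Theta\preceq M^{-a}\Theta .$$

Altogether, the probability that $\mathcal B$ and one of (a)–(d) occur is $\preceq(2^{-\mu^2}+M^{-a})\Theta$. Let $\mathcal E$ be the event that $x$ is closed, $\mathcal B\cap\mathcal D_h(p_{j+1})$ occurs, and none of (a)–(d) occurs. By (6), we can fix $A$ so large that
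$$\mathbb P(\mathcal E)\ge c\,t_{j+1}\Theta .\tag{7}$$

**Step 2: a marker on each arm.** On $\mathcal E$, choose arms $\gamma_1,\gamma_2$ realising $\mathcal B$, viewed as paths starting at $x$. Let $\gamma_k'$ be the part of $\gamma_k$ from $y_k$ to its first vertex at distance $r$ from $x$.

By (5), $p_j\le p_c-\varepsilon(\rho)$. So (J) and the failure of (a) show that, for every $\rho$, each $\gamma_k'$ contains an $\varepsilon(\rho)$-weak $p_j$-joint in $\mathrm{An}(\rho)$.

Take the $p_j$-joint on $\gamma_1'\cup\gamma_2'$ with the largest label. Say it lies on $\gamma_i'$, and call it $z_i$. It is $\varepsilon(r)$-weak. Since (d) fails, $z_i\in\mathrm{An}(\rho)$ for some $\rho$, and $p_c-\xi_{z_i}\in[2\eta,4\eta)$ for a power of two $\eta$ satisfying
$$I:=[p_c-2\eta,\ p_c-\eta]\subset[p_j,p_{j+1}].$$

Let $z_{3-i}$ be an $\varepsilon(\rho)$-weak $p_j$-joint on $\gamma_{3-i}'$ in the same annulus. Put $\eta_i=4\eta$ and $\eta_{3-i}=\varepsilon(\rho)$, so that each $z_k$ is $\eta_k$-weak. We record two facts.

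- The vertices $y_k$ and $z_k$ lie in the same $(p_c-2\eta)$-open cluster. Indeed, all $p_j$-joints on $\gamma_k'$ are $(p_c-2\eta)$-open, and $y_k$ is a joint because $x$ is closed. Now apply (J).
- The path $\gamma_{3-k}$ avoids $B(z_k,2w)$. Otherwise, splitting each arm in two inside that ball would give (b).

This motivates two definitions, for fixed $(i,\rho,\eta)$. Call an ordered pair of vertices $(z_1,z_2)$ *marked* if $|z_1-z_2|>2w$ and there are hinges $h_k$ centred at $z_k$ such that, for $k=1,2$:

1. $z_k$ is $\eta_k$-weak, it has no $p_j$-arm of length $w$, and $\mathcal D_{h_k}(p_j)$ holds;
2. $\mathcal B_{h_k}(\rho/4,L_k/2)$ is realised by arms avoiding $B(z_{3-k},w)$, and the four arms so obtained are disjoint.

Call a hinge $g=(u_1,v,u_2)$ *good* if:

- $v$ is closed and $\mathcal B_g(L_1,L_2)\cap\mathcal D_g(p_{j+1})$ holds;
- $B(v,\rho)$ contains a marked pair $(z_1,z_2)$ with $z_k$ and $u_k$ in the same $(p_c-2\eta)$-open cluster, for $k=1,2$.

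On $\mathcal E$ the hinge $h$ is good for some $(i,\rho,\eta)$; the four arms are the parts of $\gamma_k$ before and after $z_k$. There are at most $C\mu^2$ triples. By (7), we can fix a deterministic triple with
$$\mathbb P(h\text{ is good})\ge c\,t_{j+1}\Theta/\mu^2 .\tag{8}$$

**Step 3: marked pairs are rare.** Fix $z_1,z_2$ with $|z_1-z_2|>2w$, and hinges $h_1,h_2$ centred at them. The balls $Q_k=B(z_k,w)$ are disjoint.

Let $F_k$ be the event in condition 1. It is determined by the labels in $Q_k$, because in the absence of a $p_j$-arm of length $w$ any path violating $\mathcal D_{h_k}(p_j)$ stays in $Q_k$. Let $H_k$ be the event that $\mathcal B_{h_k}(\rho/4,L_k/2)$ is realised avoiding $Q_{3-k}$. It does not depend on the labels in $Q_{3-k}$.

Condition on the labels in $Q_1\cup Q_2$ and apply BK outside. Conditions 1 and 2 have probability at most
$$\mathbb E\prod_{k=1,2}\mathbf 1_{F_k}\,\mathbb P(H_k\mid\xi|_{Q_k})=\prod_{k=1,2}\mathbb P(F_k\cap H_k)\le\prod_{k=1,2}\eta_k\,t_j\,(\rho L_k/8)^{-a}.$$
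The last step uses the definition of $t_j$, since $\rho/4$ and $L_k/2$ lie in $[R_j,N]$. Summing over the hinges,
$$\mathbb P\big((z_1,z_2)\text{ is marked}\big)\le C\,\eta\,\varepsilon(\rho)\,t_j^2\,\rho^{-2a}\,\Theta .\tag{9}$$

**Step 4: many hinges share a marked pair.** By quasi-transitivity there is a set $\mathcal H$ of at least $c\rho^d$ images of $h$ under automorphisms, with distinct centres in $B(x,\rho)$.

Assign to each good hinge in $\mathcal H$ one marked pair witnessing that it is good. Let $X_P$ be the number of hinges assigned to the pair $P$. Let $Y$ be the number of marked pairs in $B(x,2\rho)$. By Cauchy–Schwarz,
$$\big(|\mathcal H|\,\mathbb P(h\text{ is good})\big)^2=\Big(\mathbb E\sum_PX_P\Big)^2\le\mathbb E[Y]\ \mathbb E\sum_PX_P^2 .\tag{10}$$

Let $s\in I$, and let $n_g(s)$ be the number of vertices pivotal for $\mathcal D_g(s)$. Suppose $g\ne g'$ are assigned the same pair $(z_1,z_2)$. Their centres are closed, and both are adjacent to the $s$-open clusters of $z_1$ and of $z_2$. These clusters contain the two ends of $g$, and they are distinct because $s\le p_{j+1}$. So the centre of $g'$ is pivotal for $\mathcal D_g(s)$. It follows that
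$$\mathbb E\sum_PX_P^2\le|\mathcal H|\ \mathbb E\big[\mathbf 1_{\mathcal B}\,(1+n_h(s))\big].$$

Combine this with (8), (9) and (10), and then with (2). For every $s\in I$,
$$\mathbb E\big[\mathbf 1_{\mathcal B}(1+n_h(s))\big]\ \ge\ \frac{c\,\rho^d\,t_{j+1}^2\,\Theta^2\,\mu^{-4}}{\rho^{2d}\,\eta\,\varepsilon(\rho)\,t_j^2\,\rho^{-2a}\,\Theta}\ \ge\ \frac{c\,\Theta}{\eta\,U\mu^{4+2a}}\Big(\frac{t_{j+1}}{t_j}\Big)^2 .\tag{11}$$

**Step 5: closing a loop.** For $z\ne x$, let $T_z$ be the event that $\mathcal B$ occurs, $\xi_z$ lies in the interior of $I$, and $z$ is pivotal for $\mathcal D_h(s)$ at $s=\xi_z$.

On $T_z$, the label $\xi_z$ is the least level at which $\mathcal D_h$ fails. So the events $T_z$ are almost surely disjoint, and they are contained in $(\mathcal B\cap\mathcal D_h(p_j))\setminus\mathcal D_h(p_{j+1})$.

Pivotality of $z$ for $\mathcal D_h(s)$ does not depend on $\xi_z$, and making $z$ open preserves $\mathcal B$. Therefore
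$$\mathbb P(T_z)\ge\int_I\mathbb P\big(\mathcal B,\ z\text{ is pivotal for }\mathcal D_h(s)\big)\,ds .$$

We have $\mathbb P(\mathcal B\cap\mathcal D_h(p_j))\le t_j\Theta$ and $\mathbb P(\mathcal B\cap\mathcal D_h(p_{j+1}))=t_{j+1}\Theta$. Summing over $z$ gives
$$(t_j-t_{j+1})\,\Theta\ \ge\ \int_I\mathbb E\big[\mathbf 1_{\mathcal B}\,n_h(s)\big]\,ds .$$
Now use (11), together with $|I|=\eta\le R_0^{-a}$ and $\mathbb P(\mathcal B)\le U^2\Theta$. ∎

## 4. Gaussian inputs

Let $f$ be $\beta$-admissible. As in [DM, §4], let $f_r=q_r\star W$, where $q_r$ is $q$ multiplied by a smooth, symmetric, nonnegative cutoff that equals $1$ near the origin and is supported in $\Lambda_r$. If $q$ has bounded support, then $f_r=f$ for large $r$.

Let $\mathrm{Arm}(m,n)$ be the event that the field is nonnegative on a path from $\Lambda_m$ to $\partial\Lambda_n$. Let $\mathrm{Cross}(L)$ be the corresponding event for a crossing of $[-L,L]\times[-5L,5L]^{d-1}$ in the first coordinate direction. The probabilities of these events are continuous in the level [DM, Lemma 3.4].

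We use the following results of [DM]. The constants are uniform in large $r$.

- **(D1)** (Proposition 1.23.) For an arm event $E$, the lower right derivative of $\mathbb P(f_r+\ell\in E)$ in $\ell$ is at least $c\sum_S\mathrm{Inf}_S(E)$. Here $S$ ranges over the cubes $v+[0,r)^d$ with $v\in r\mathbb Z^d$, and $\mathrm{Inf}_S(E)$ is the probability that resampling $W|_S$ changes $\mathbf 1_E$.
- **(D2)** (Proposition 3.2.) For $L\ge4r$, the upper right derivative of $\mathbb P(f_r+\ell\in\mathrm{Cross}(L))$ is at most $CL^{d/2}\,\mathbb P(f_r+\ell\in\mathrm{Arm}(2r,L-2r))^{1/2}$.
- **(D3)** (Lemma 3.4.) $\mathbb P(f+\ell_c\in\mathrm{Cross}(L))\ge c$.
- **(D4)** (Proof of Lemma 4.2.) Outside an event of probability $Ce^{-c(\log L)^2}$, we have $\sup_{\Lambda_L}|f-f_r|\le Cr^{d/2-\beta}\log L$. Also, raising the level of $f$ by $t$ changes the probability of an increasing event in $\Lambda_L$ by at most $CtL^{d/2}$.

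For fields on $\mathbb R^2$ with $q\ge0$ we have $\ell_c=0$, and we use three further facts.

- **(FKG)** For each Borel set $D$, the field $q_r\star(W\mathbf 1_D)$ has nonnegative covariance, so it is positively associated [Pit].
- **(RSW)** The set $\{f_r>0\}$ crosses any axis-parallel rectangle with probability bounded below in terms of the aspect ratio alone. Indeed, squares are crossed with probability $1/2$. Apply the universal RSW theorem for symmetric, positively associated bond percolation [KT, Theorem 1] to the edges of a fine square grid on which $f_r>0$.
- **(D5)** ([DM, Propositions 3.2 and 3.3], with (RSW).) For $R\ge8r$, the set $\{f_r=0\}$ joins $\Lambda_{2r}$ to $\partial\Lambda_R$ with probability at least $cR^{-2/3}$.

## 5. Proof of Theorem 3

Write $g=f_r$. Call a point *black* if the field is positive there and *white* if it is negative. Let $B$ and $B^*$ be the events that a black, respectively white, path joins $\Lambda_{2r}$ to $\partial\Lambda_R$.

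**Proposition 8.** There are absolute constants $C$ and $\kappa_0\in(0,1)$ such that, for $R\ge8r$,
$$\mathbb P(g\in B\cap B^*)\le C(r/R)^{\kappa_0}\,\mathbb P(g\in B)^2 .$$

The analogous inequality was proved for Bernoulli percolation by Radhakrishnan and Tassion [RT], and for FK percolation by Gassmann and Manolescu [GM]. Like [RT], we interpolate between independent and identical copies. Our interpolation is spatial, so it needs neither noise sensitivity nor a Markov property.

*Proof.* Let $W'$ be an independent white noise. For $D\subset\mathbb R^2$ put
$$g^D=q_r\star(W\mathbf 1_D+W'\mathbf 1_{D^c}),\qquad F(D)=\mathbb P(g\in B,\ g^D\in B^*).$$
Then $F(\emptyset)=\mathbb P(g\in B)^2$ and $F(\mathbb R^2)=\mathbb P(g\in B\cap B^*)$.

Let $T$ be disjoint from $D$, and condition on both noises outside $T$. The two events in $F(D)$ become independent. The two events in $F(D\cup T)$ have the same conditional probabilities, and they are negatively correlated by (FKG). Hence $F$ is nonincreasing. Moreover, for any event $E$ determined by the noises outside $T$,
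$$F(D)-F(D\cup T)\ge\mathbb P(E,\,g\in B,\,g^D\in B^*)-\mathbb P(E,\,g\in B,\,g^{D\cup T}\in B^*).\tag{12}$$

We will find absolute constants $c,\delta>0$ such that
$$F(\Lambda_{20\rho})\le(1-c)F(\Lambda_{\rho/2})\qquad\text{for }100r/\delta\le\rho\le R/20.\tag{13}$$
Iterating (13) along a geometric sequence of ratio $40$ proves the proposition. From now on we measure lengths in units of $\rho$, so that $r\le\delta/100$ and $R\ge20$. Put $D=\Lambda_{1/2}$.

*The events.* Let $O$ be the event that black paths join $\Lambda_{2r}$ to $\partial\Lambda_3$ inside $\Lambda_3$, and $\partial\Lambda_{15}$ to $\partial\Lambda_R$ inside the annulus between them.

Let $K$ be the event that both of the following hold:

- there are black circuits around the origin in $\Lambda_3\setminus\Lambda_2$ and in $\Lambda_{16}\setminus\Lambda_{15}$;
- the sup-norm $\frac1{10}$-neighbourhoods of the segments $(0,1)$–$(0,10)$ and $(0,10)$–$(17,10)$ have lengthwise black crossings.

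Then $O\cap K\subset B\subset O$. By (RSW) and (FKG), $\mathbb P(K)\ge c_1$ for an absolute $c_1>0$.

Let $H(b)$ be the event that $[8,12]\times[10-b,10+b]$ has a black left-right crossing. Put $m=\lceil4/c_1^2\rceil$ and $\delta=1/(2m)$. By the pigeonhole principle, some $b\in[\frac12,1-\delta]$ satisfies
$$\mathbb P(H(b+\delta))-\mathbb P(H(b))\le c_1^2/4 .$$

Put $b'=b+\delta/2$, and consider the polygonal line through
$$(13,10+b'),\ \ (-10,10+b'),\ \ (-10,-10),\ \ (7,-10),\ \ (7,10-b'),\ \ (13,10-b').$$
It forms a flask around the origin with a horizontal neck. Let $\Gamma$ be the event that the sup-norm $\delta/4$-neighbourhood of each of its five segments has a lengthwise white crossing. Then $\mathbb P(\Gamma)\ge c_2$ for an absolute $c_2>0$.

On $\Gamma$, a black path can leave the flask only through the neck, so
$$B\cap\Gamma\subset H(b+\delta).\tag{14}$$
The event $\Gamma$ is decreasing. It is also independent of $H(b)$, because their regions are at distance $\delta/4>2r$. So by (FKG),
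$$\mathbb P\big(H(b+\delta)\setminus H(b)\mid\Gamma\big)\le c_1^2/4 .\tag{15}$$

A star on an event means that we reflect it in the diagonal and exchange the colours. This agrees with the notation $B^*$. Set
$$T=(10,10)+\Lambda_{b+r},\qquad E=\{g\in O\cap\Gamma,\ g^D\in O^*\cap\Gamma^*\}.$$
The event $E$ is determined by the noises outside $T$, and it is unchanged if $g^D$ is replaced by $g^{D\cup T}$.

*The first term in (12).* Given $W|_D$, the fields $g$ and $g^D$ are independent. The event $\Gamma$ is independent of $(O,K,W|_D)$, and $K$ is independent of $W|_D$. The same holds for the starred events. Using $O\cap K\subset B\subset O$ and (FKG) conditionally on $W|_D$, we get
$$\mathbb P(E)\ge c_2^2F(D),\qquad\mathbb P(E,\,g\in B,\,g^D\in B^*)\ge c_1^2\,\mathbb P(E).$$

*The second term in (12).* On this event, (14) gives $g\in H(b+\delta)$ and $g^{D\cup T}\in H(b+\delta)^*$.

The two fields agree on the square $(10,10)+\Lambda_b$. A square cannot have both a black horizontal crossing and a white vertical crossing. Hence $g\notin H(b)$ or $g^{D\cup T}\notin H(b)^*$.

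The noise that determines $\Gamma$, $H(b)$ and $H(b+\delta)$ for $g$ is independent of the noise that determines the other conditions in $E$. The same holds for the starred events for $g^{D\cup T}$. By (15), the second term is at most $2\cdot(c_1^2/4)\,\mathbb P(E)$.

Thus $F(D)-F(D\cup T)\ge\frac12c_1^2c_2^2F(D)$. Since $D\cup T\subset\Lambda_{20}$, this proves (13). ∎

**Proof of Theorem 3.** Put $\alpha=\kappa_0/8$, $\beta_0=1+2/\alpha$ and $r=R^\alpha$, with $R$ large.

By continuity in the level, arm events defined with strict and weak inequalities agree almost surely. So (D5) gives $\mathbb P(f_r\in B\cap B^*)\ge cR^{-2/3}$. By Proposition 8,
$$\mathbb P(f_r\in B)\ge cR^{-1/3+(1-\alpha)\kappa_0/2}.$$

By (D4), replacing $f_r$ by $f$ costs $O(R^{-1}\log R)$. A union bound along $\partial\Lambda_{2r}$ gives $\mathbb P(f\in B)\le Cr\,\theta_{R/2}$. Since $(1-\alpha)\kappa_0/2-\alpha\ge\kappa_0/4$, the theorem holds with $\kappa=\kappa_0/4$. ∎

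## 6. Proof of Theorem 4

We use the two-function OSSS inequality [OSSS], in the manner of [Hut]. Suppose that an algorithm on finitely many independent coordinates determines an event $E'$, and reveals coordinate $S$ with probability $\mathrm{Rev}(S)$. Then, for every event $E$,
$$\mathrm{Cov}(\mathbf 1_E,\mathbf 1_{E'})\le\sum_S\mathrm{Rev}(S)\,\mathrm{Inf}_S(E).\tag{16}$$
To see this, resample the revealed coordinates one at a time, in the order they are revealed. The final configuration is independent of $\mathbf 1_{E'}$. Given the algorithm's past, the step at $S$ changes $\mathbf 1_E$ with probability $\mathrm{Inf}_S(E)$.

**Truncation.** Let $R$ be a large integer, $k=\lceil2d\log_2R\rceil$ and $L=(2k+1)R$. Fix $\alpha\in(\frac d{2\beta-d},1)$. Put
$$r=\lceil R^\alpha\rceil,\qquad\sigma=Cr^{d/2-\beta}\log L,\qquad\ell_0=\ell_c-\sigma,$$
with $C$ large. If $q$ has bounded support, instead take $r$ fixed with $f_r=f$, and $\sigma=0$.

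In both cases $\sigma L^{d/2}\to0$. Write $u_n(\ell)=\mathbb P(f_r+\ell\in\mathrm{Arm}(3r,n))$ and $\delta=u_R(\ell_0)$. By (D3), (D4) and a union bound,
$$\mathbb P(f_r+\ell_0\in\mathrm{Cross}(L))\ge c,\qquad\delta\le Cr^{d-1}\theta_{R/2}+Ce^{-c(\log R)^2}.\tag{17}$$
We will show that $\delta\ge cR^{-d/3}k^{-(d+2)/3}$. We may assume $\delta\le1/2$.

**Decay below $\ell_0$.** Let $\ell\le\ell_0$ and $n\ge R$. Take $E=\mathrm{Arm}(3r,n)$ and $E'=\mathrm{Arm}(3r,n+2R)$.

Determine $E'$ by exploring the components of $\{f_r+\ell\ge0\}\cap\Lambda_{n+2R}$ that meet $\partial\Lambda_{n+2R}$. Whenever a cube lies within distance $1$ of that boundary or of the part of these components found so far, reveal the noise in the cube and its neighbours.

Only cubes $S=v+[0,r)^d$ with $v\in\Lambda_{n+2r}$ can influence $E$. Such a cube is revealed only if the translate of $\mathrm{Arm}(3r,R)$ by $v$ occurs, so $\mathrm{Rev}(S)\le\delta$.

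The covariance in (16) equals $u_{n+2R}(1-u_n)\ge u_{n+2R}/2$. By (D1), the lower right derivative of $u_n$ is therefore at least $c\,u_{n+2R}/\delta$. Integrating and using monotonicity, we find a constant $C_2$ such that
$$u_{n+2R}(\ell-C_2\delta)\le\tfrac12u_n(\ell).$$

Put $\ell_1=\ell_0-kC_2\delta$. Iterating gives $u_L(\ell_1)\le2^{-k}$, and hence
$$\mathbb P(f_r+\ell_1\in\mathrm{Cross}(L))\le CL^{d-1}2^{-k}\to0 .$$

**Conclusion.** By (17), the crossing probability rises by at least a constant over $[\ell_1,\ell_0]$. By (D2), its upper right derivative on this interval is at most $CL^{d/2}\delta^{1/2}$. Therefore $k\,\delta^{3/2}L^{d/2}\ge c$, which is the claimed bound on $\delta$.

Insert this bound in (17). For bounded support the result is immediate. In general, let $\alpha\downarrow d/(2\beta-d)$. ∎
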